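# Optimal $O(1/T)$ and Linear Last-Iterate Convergence of Alternating Gradient Descent–Ascent in Bilinear Games via Stepsizes Alone

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the last iterate of alternating gradient descent–ascent (AltGDA) in constrained two-player zero-sum games. With a constant stepsize the iterates can cycle forever, and the known fast rates concern their average. We show that stepsizes alone remove the need for averaging. For each horizon $T$ we give a positive, game-independent schedule in which the product of the two players' stepsizes is constant, while their ratio first falls and then recovers. Under this schedule the last iterate has duality gap $O(1/T)$ in every bilinear game over compact convex sets, from every initial point and in every dimension. No first-order method has a better worst-case rate, and constant-stepsize extragradient and optimistic GDA attain only $O(1/\sqrt T)$ in the last iterate. In every matrix game, the same schedule makes the final gap exponentially small in $T$.

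## 1 Introduction

Large zero-sum games are commonly solved by letting two simple learning rules play against each other. Theory obtains fast rates from *optimism* or extrapolation (Nemirovski, 2004; Rakhlin & Sridharan, 2013). Practical solvers rely heavily on *alternation*, in which each player reacts to the other's newest strategy (Tammelin et al., 2015). It is natural to ask how much of the power of optimism can be had from alternation.

For averaged iterates there has been rapid progress. Nan et al. (2026a) proved that AltGDA has an $O(1/T)$ ergodic rate in matrix games with an interior equilibrium. Their computer-assisted analysis also led them to suggest that structured stepsize schedules might improve the method. Nan et al. (2026b) extended the ergodic rate to all matrix games, with a game-dependent stepsize. They also gave games in which the last iterate fails to converge for every constant stepsize.

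The last iterate is where optimism has seemed indispensable. Optimistic methods converge without averaging, and they do so linearly in matrix games. AltGDA faces a geometric obstruction: away from the boundary, each update is a shear and preserves volume, whatever the stepsizes are. We show that the constraints, usually the main difficulty in analyzing AltGDA, provide a way around this obstruction. A suitable schedule presses the orbit against the boundary, where the projection removes its energy.

**Contributions.** We prove three results about unmodified AltGDA with predetermined positive stepsizes.

- The last iterate has duality gap $O(1/T)$ in every bilinear game over compact convex sets (Theorem 1). The constant is absolute, and the order is optimal among first-order methods.
- In every matrix game, and more generally under an error bound with constant $H$, the final gap is $O(\exp(-cT/H))$ (Theorem 2). One schedule, depending only on $T$, gives both the $O(1/T)$ rate and the rate $\exp(-cT/(H\log^2(2H)))$ for all $H$ at once (Corollary 1).
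- The dependence on the horizon is necessary. No stepsize sequence makes the worst-case gap tend to zero along all iterations (Proposition 1).

## 2 Related Work

**AltGDA and alternation.** Bailey et al. (2020) established bounded regret and cycling for unconstrained AltGDA. Wibisono et al. (2022) and Nan & Kroer (2026) study alternating mirror descent, and Tao & Zheng (2026) determine the optimal alternating regret on the simplex. The resulting convergence guarantees concern averages. The papers closest to ours are Nan et al. (2026a,b). We use the collision residual of the former and a form of its one-step inequality.

**Last-iterate convergence in constrained bilinear games.** Extragradient and optimistic GDA have last-iterate rate $O(1/\sqrt T)$ (Cai et al., 2022), which is tight for constant stepsizes (Golowich et al., 2020). Adding an anchor term gives $O(1/T)$ (Yoon & Ryu, 2021; Cai & Zheng, 2023), matching the first-order lower bound of Ouyang & Xu (2021). In matrix games, optimistic GDA converges linearly, with a bound quadratic in the condition number (Wei et al., 2021). Restarted methods have linear dependence on it (Gilpin et al., 2012; Applegate et al., 2023). We know of no earlier $O(1/T)$ last-iterate bound for this class that uses the plain descent–ascent update.

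**Stepsize schedules.** Schedules accelerate gradient descent in convex minimization (Altschuler & Parrilo, 2025). Shugart & Altschuler (2025) make simultaneous GDA converge on *unconstrained* problems, where negative stepsizes are necessary. Varying two stepsizes at a fixed product appears in the accelerated method of Chambolle & Pock (2011), which uses extrapolation and strong convexity. Geometric stepsize decay under sharpness goes back to Goffin (1977).

**Proof techniques.** Our energy estimate combines normal-cone inequalities across many time lags in the frequency domain, in the spirit of Zames & Falb (1968) and Lessard et al. (2016). The moving comparator in Lemma 3 is adapted from Zamani & Glineur (2023).

**Notation.** Norms are Euclidean or spectral. $\Pi_{\mathcal X}$ is the projection onto $\mathcal X$, and $N_{\mathcal X}(x)$ is its normal cone at $x$. The letters $C,c$ denote positive absolute constants, and $u\lesssim v$ means $u\le Cv$.

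## 3 Preliminaries

We consider
$$\min_{x\in\mathcal X}\max_{y\in\mathcal Y} f(x,y),\qquad f(x,y)=y^\top Ax,$$
where $\mathcal X,\mathcal Y$ are nonempty compact convex subsets of the unit balls and $\|A\|\le1$. Matrix games are the case of two simplices. Let $\nu$ be the value of the game, and define
$$\varphi(x)=\max_{y\in\mathcal Y} f(x,y)-\nu,\qquad \psi(y)=\nu-\min_{x\in\mathcal X} f(x,y),\qquad \mathrm{Gap}(x,y)=\varphi(x)+\psi(y).$$
The functions $\varphi,\psi$ are convex, nonnegative and $1$-Lipschitz. Their zero sets $\mathcal X^*,\mathcal Y^*$ are the equilibrium strategies.

**AltGDA.** From any $(x^0,y^0)\in\mathcal X\times\mathcal Y$, the algorithm iterates
$$x^{t+1}=\Pi_{\mathcal X}(x^t-a_tA^\top y^t),\qquad y^{t+1}=\Pi_{\mathcal Y}(y^t+b_tAx^{t+1}),\qquad a_t=\eta\delta_t,\quad b_t=\eta/\delta_t .$$
Here $\eta\le1$ is fixed and $\delta_t>0$ is the schedule. The normalization loses nothing. If $\|A\|\le L$ and the radii are $R_x,R_y$, multiply $a_t$ by $R_x/(LR_y)$ and $b_t$ by $R_y/(LR_x)$. Our gap bounds are then multiplied by $LR_xR_y$.

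Write $f_t=f(x^t,y^t)$, $\Delta x_t=x^{t+1}-x^t$ and $\Delta y_t=y^{t+1}-y^t$. The vectors
$$g_t=-A^\top y^t-\Delta x_t/a_t,\qquad h_t=Ax^{t+1}-\Delta y_t/b_t \tag{1}$$
lie in $N_{\mathcal X}(x^{t+1})$ and $N_{\mathcal Y}(y^{t+1})$. Hence the collision residual $r_t=\langle g_t,\Delta x_t\rangle+\langle h_t,\Delta y_t\rangle$ is nonnegative. We measure progress by the tangent residuals
$$\xi_t=\operatorname{dist}(-A^\top y^t,N_{\mathcal X}(x^t)),\qquad \zeta_t=\operatorname{dist}(Ax^t,N_{\mathcal Y}(y^t)),$$
and by the two energies
$$E_t=a_t\xi_t^2+b_t\zeta_t^2,\qquad K_t=\|\Delta x_t\|^2/a_t+\|\Delta y_t\|^2/b_t .$$

**Lemma 1.** *Suppose $\delta_{t+1}/\delta_t\in[1/2,2]$ for all $t$.*

*(a) For $u\in\mathcal X$ and $v\in\mathcal Y$, we have $f_t-f(u,y^t)\le\xi_t\|u-x^t\|$ and $f(x^t,v)-f_t\le\zeta_t\|v-y^t\|$. In particular, $\mathrm{Gap}(x^t,y^t)\le2(\xi_t+\zeta_t)$ and $\varphi(x^t)-2\zeta_t\le f_t-\nu\le\varphi(x^t)$.*

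*(b) $K_t\le3E_t$, $\;E_{t+1}\le6K_t$, and $f_{t+1}-f_t\le4E_t$.*

*(c) $\|\Delta x_t\|\le a_t$. If $\delta_0=1$, then $E_t\lesssim\delta_t/\eta$ and $\zeta_t\lesssim\delta_t/\eta$.*

## 4 $O(1/T)$ Last-Iterate Convergence Rate

We first describe the mechanism and the schedule, and then state the lemmas behind the rate. Complete proofs are in Appendix A.

### 4.1 Motivation and Interpretation

The discussion preceding Definition 1 is heuristic and is not used in the proofs.

Consider $f(x,y)=xy$ on $[-1,1]^2$. For fixed $\delta$, an interior orbit lies on an ellipse whose width is about $\delta$ times its height. If $\delta$ decreases slowly, the ellipse becomes thin and tall while keeping its area. This is adiabatic invariance (Arnold, 1989). The ellipse eventually meets the sides $y=\pm1$, and from then on the projection trims it, so its area is $O(\delta)$. Now raise $\delta$ slowly from its minimum $\delta_{\min}$ back to $1$. The ellipse becomes round again, with radius $O(\sqrt{\delta_{\min}})$. Both players end up near equilibrium.

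The same mechanism is visible for general sets. In continuous time, with $\theta=\dot\delta/\delta$, one formally has
$$\dot f=b\zeta^2-a\xi^2,\qquad \dot E\le\theta(a\xi^2-b\zeta^2)=-\theta\dot f .$$
So the energy is $O(\delta)$ at the turning point, and afterwards it can grow only if the payoff falls. The payoff cannot fall much if the first half of the schedule has made $x$ nearly optimal.

Two difficulties remain. In discrete time, collisions can inject energy. Also, a single rate $\theta$ would need $\log T$ factors of $e$ to reach a sufficient depth, and this would cost a logarithm. We therefore let $\delta$ change faster near the turning point.

**Definition 1 (cycle).** Fix absolute integers $\mu\ge8$ and $\ell_*\ge32$, with $\ell_*$ a power of two, both to be chosen in the proofs. A *cycle* is given by integers $\ell_0\ge\dots\ge\ell_{I-1}\ge\ell_*$ with $\ell_{i+1}\ge\ell_i/2$. Put $N=\mu\sum_i\ell_i$ and $\delta_0=1$.

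- The *squeeze* occupies times $0$ to $N$ and consists of blocks $0,\dots,I-1$. Block $i$ has $\mu$ *windows* of $\ell_i$ steps each. Every step in it multiplies $\delta$ by $e^{-1/(4\ell_i)}$.
- The *release* is the mirror image, $\delta_{2N-t}=\delta_t$. It visits the blocks in reverse order.

In block $i$ of either half, $\delta$ lies between $\bar\delta_{i+1}$ and $\bar\delta_i$, where $\bar\delta_i=e^{-\mu i/4}$.

### 4.2 Convergence Analysis

The first lemma is the discrete counterpart of $\dot E\le-\theta\dot f$. It also controls the total effect of collisions.

**Lemma 2.** *There are absolute constants $\eta\in(0,1]$ and $\theta_0>0$ with the following property. If $\delta_t=\delta_0e^{\theta t}$ for $0\le t\le T$, with any $\delta_0>0$ and $0<|\theta|\le\theta_0$, then*
$$\max_{t\le T}E_t+\sum_{t<T}r_t\;\lesssim\;E_0+\max_{t\le T}\theta(f_0-f_t)+\theta^2\sum_{t<T}E_t .$$

From now on $\eta$ is this constant, and $\ell_*\ge1/(4\theta_0)$. The constants in Lemmas 3–5 do not depend on $\mu$ or $\ell_*$.

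The next lemma says that one window of the squeeze acts like a proximal step on $\varphi$.

**Lemma 3.** *Consider a window of the squeeze of length $\ell$ that starts at $x$ with schedule value $\delta$ and ends at $x'$. Put $\tau=\eta\delta\ell$. For every $u\in\mathcal X$ there is $u'\in\mathcal X$ such that*
$$\varphi(u')+\frac{8\|x'-u'\|^2}{\tau}+\frac{\|u'-u\|^2}{8\tau}\le\varphi(u)+\frac{\|x-u\|^2}{\tau}+\frac{C\delta}{\ell}.$$

Iterating it shows that the turning point $x^N$ is nearly stationary for $\varphi$ at every scale.

**Lemma 4.** *There is an absolute $c_1\in(0,1/8]$ such that, with $\beta_i=e^{-c_1\mu i}/\ell_0$, every $i<I$ and every $x\in\mathcal X$ satisfy*
$$\varphi(x^N)-\varphi(x)\lesssim \ell_i\bar\delta_I+\beta_i+\sqrt{\frac{\beta_i}{\ell_i\bar\delta_i}}\;\|x-x^N\| .$$

Lemma 4 limits how far the payoff can fall during each block of the release. Together with Lemma 2, it gives our main result.

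**Theorem 1.** *For every cycle, every game and every initial point,*
$$\mathrm{Gap}(x^{2N},y^{2N})\le C\left(1/\ell_0+2^{-I}\right).$$
*In particular, for every $T\ge1$ there is a schedule depending only on $T$, with stepsizes polynomially bounded in $T$, for which*
$$\mathrm{Gap}(x^T,y^T)\le C/T .$$

The schedule in the second statement halves $\ell_i$ from each block to the next. Since the initial point is arbitrary, one can also run the schedules for $T=1,2,4,\dots$ consecutively. This gives gap $O(1/t)$ at the end of every cycle without knowing the horizon. A guarantee for all intermediate iterates is impossible.

**Proposition 1.** *Let $\mathcal X=\mathcal Y=[-1,1]$ and $A=1$. For any sequences $(a_t)$ and $(b_t)$, the supremum of $\mathrm{Gap}(x^t,y^t)$ over initial points does not tend to zero.*

## 5 Linear Last-Iterate Convergence Rate

Call a game *$H$-sharp*, for $H\ge1$, if
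$$\operatorname{dist}(x,\mathcal X^*)\le H\varphi(x)\quad\text{and}\quad\operatorname{dist}(y,\mathcal Y^*)\le H\psi(y)\qquad\text{for all }x\in\mathcal X,\ y\in\mathcal Y .$$
By the error bound of Hoffman (1952), every bilinear game over polytopes is $H$-sharp for some $H$. This includes all matrix games and all extensive-form games in sequence form. The equilibrium need not be unique or interior. Proofs for this section are in Appendix B.

**Lemma 5.** *There are absolute constants $R,C_0$ such that the following hold for any cycle in an $H$-sharp game.*

*(a) $\nu-f_t\lesssim HE_t$ for all $t$.*

*(b) If $\ell_i\ge C_0H$, then $\operatorname{dist}(x^t,\mathcal X^*)\le R\bar\delta_{i+1}$ at the end of block $i$ of the squeeze.*

Thus each sufficiently slow block gains a constant factor.

**Theorem 2.** *For a sufficiently large absolute $C_0$, let $I_H$ be the number of indices $i$ with $\ell_i\ge C_0H$. In every $H$-sharp game and from every initial point,*
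$$\mathrm{Gap}(x^{2N},y^{2N})\le C\,2^{-I_H}.$$
*In particular, taking all $\ell_i=\max\{\ell_*,\lceil C_0H\rceil\}$ gives $\mathrm{Gap}(x^T,y^T)\le Ce^{-cT/H}$.*

A cycle can devote time to every scale, so $H$ need not be known.

**Corollary 1.** *For every $T\ge1$ there is a single schedule, depending only on $T$, such that from every initial point*
$$\mathrm{Gap}(x^T,y^T)\le\frac CT\ \text{ in every game},\qquad \mathrm{Gap}(x^T,y^T)\le C\exp\Big(-\frac{cT}{H\log^2(2H)}\Big)\ \text{ in every $H$-sharp game}.$$

## 6 Conclusion

Positive stepsizes are enough to give AltGDA the optimal last-iterate rate in constrained bilinear games and a linear rate in matrix games. These guarantees require no optimism, anchoring, averaging or restarting.

The results are theoretical. We have not optimized the constants, and the analysis assumes exact arithmetic. The schedules for the linear rate use exponentially unbalanced stepsizes. Finding good constants, perhaps by performance estimation, is a natural next step.

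## Appendix A: Omitted Proofs in Sections 3 and 4

### Proof of Lemma 1

(a) Let $n\in N_{\mathcal X}(x^t)$ attain $\xi_t$. Then
$$f_t-f(u,y^t)\le\langle-A^\top y^t-n,\,u-x^t\rangle\le\xi_t\|u-x^t\|.$$
The bound for $v$ is symmetric. The remaining claims follow because both sets have diameter at most $2$.

(b) Since $x^t=\Pi_{\mathcal X}(x^t+a_tn)$, nonexpansiveness gives $\|\Delta x_t\|\le a_t\xi_t$. Likewise $\|\Delta y_t\|\le b_t(\zeta_t+\|\Delta x_t\|)$. With $a_tb_t\le1$, this yields $K_t\le3E_t$.

Using $g_t,h_t$ as normal vectors gives $\xi_{t+1}\le\|\Delta x_t\|/a_t+\|\Delta y_t\|$ and $\zeta_{t+1}\le\|\Delta y_t\|/b_t$. Hence $a_t\xi_{t+1}^2+b_t\zeta_{t+1}^2\le3K_t$, so $E_{t+1}\le6K_t$.

Finally, $f(x^{t+1},y^t)\le f_t$ by (1). Therefore
$$f_{t+1}-f_t\le f(x^{t+1},\Delta y_t)\le(\zeta_t+\|\Delta x_t\|)\|\Delta y_t\|\le\sqrt{E_tK_t}+K_t/2\le4E_t .$$

(c) We have $\xi_t,\zeta_t\le1$. So $\|\Delta x_t\|\le a_t$, and $E_0\le2\eta$ when $\delta_0=1$. Since $\|\Delta y_t\|\le2$, we get $K_t\le5\delta_t/\eta$. Now apply (b) and $\zeta_t^2\le E_t/b_t$. ∎

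### Proof of Lemma 2

Let $W\ge10$ be a parameter, and assume $\eta\le1/(5W)$ and $|\theta|\le1/(20W)$. Until the last step, constants are independent of $W$ and $\eta$. For $T\ge1$, put
$$q=e^{\theta/2},\qquad M=\max_{t\le T}E_t,\qquad r=\sum_{t<T}r_t,\qquad\Theta=\max\{0,\theta(f_0-f_T)\}.$$

**Step 1: lagged residuals.** Extend $a_t,b_t$ geometrically to all $t\in\mathbb Z$. Freeze the trajectory at $(x^0,y^0)$ for $t<0$ and at $(x^T,y^T)$ for $t>T$. Define $g_t,h_t$ by (1) for all $t$. For $j\in\mathbb Z$, consider the finite sums
$$F_j=\sum_{t\in\mathbb Z}\langle g_t,x^{t+1}-x^{t+1+j}\rangle,\qquad G_j=\sum_{t\in\mathbb Z}\langle h_t,y^{t+1}-y^{t+1+j}\rangle .$$
Then $F_0=G_0=0$ and $F_{-1}+G_{-1}=r$. We claim that
$$F_j,\,G_j\ge-3j^2M\quad\text{if }|j\theta|\le1,\qquad\qquad F_1,\,G_1\ge-2E_0. \tag{2}$$

Terms with $0\le t<T$ are nonnegative. The vector $g_t$ is within $\xi_0$ of $N_{\mathcal X}(x^{t+1})$ for $t<0$, and within $\xi_T$ of it for $t\ge T$. At most $|j|$ of these outside terms are nonzero. Each is at least $-3|j|M$, because $\xi_t\le\sqrt{M/a_t}$, $\|\Delta x_t\|\le\sqrt{3Ma_t}$, and $a_t$ changes by a factor of at most $e$ over $|j|$ steps. For $j=1$ the only outside term is $t=-1$, and it involves only $E_0$. The argument for $G_j$ is the same.

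Define
$$\Gamma_j=q^{-j}(F_{j-1}-F_j)+q^j(G_{j-1}-G_j)=\sum_t\Big(q^{-j}\langle g_t,\Delta x_{t+j}\rangle+q^j\langle h_t,\Delta y_{t+j}\rangle\Big).$$
Put $p_t=\Delta x_t/\sqrt{a_t}$ and $w_t=\Delta y_t/\sqrt{b_t}$, and let
$$R_j=\sum_t\big(\langle p_t,p_{t+j}\rangle+\langle w_t,w_{t+j}\rangle\big),\qquad U_j=\sum_tf(x^{t+1-j},\Delta y_t).$$
Telescoping $f(x^{t+j},y^t)$ in $t$ gives $U_{-j}+\sum_tf(\Delta x_{t+j},y^t)=f_T-f_0$. Substituting (1) into $\Gamma_j$, we obtain
$$\Gamma_j=-R_j+q^jU_j+q^{-j}U_{-j}-q^{-j}(f_T-f_0). \tag{3}$$
Since $R_j$ is even in $j$,
$$\Gamma_j-\Gamma_{-j}=(q^j-q^{-j})(f_T-f_0). \tag{4}$$

**Step 2: all lags are controlled by $r$.** We show that
$$|F_j|+|G_j|\le2r+C(1+j^2)(\Theta+M)\qquad\text{if }|j\theta|\le1/8. \tag{5}$$
Fix $j\ge0$ with $j|\theta|\le1/8$. For $0\le i\le j$, set $P_i=F_i+G_{-i-1}$ and $P_i'=G_i+F_{-i-1}$. Let
$$m=\max_{0\le i\le j}\big(|F_i|+|G_i|+|F_{-i-1}|+|G_{-i-1}|\big).$$
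Then $P_0+P_0'=r$, and for $i\ge1$ identity (4) reads
$$q^{-i}(P_i-P_{i-1})+q^i(P'_i-P'_{i-1})=-(q^i-q^{-i})(f_T-f_0)\le2i\Theta .$$
On $0\le i\le j$, the sequences $q^{\pm i}-1$ have size and total variation at most $j|\theta|$. Summation by parts therefore gives
$$P_i+P_i'\le r+2j^2\Theta+4j|\theta|m .$$
By (2), $m\le\max_i(P_i+P_i')+24(j+1)^2M$. Since $4j|\theta|\le1/2$, this proves (5) for both signs of $j$.

**Step 3: high frequencies dissipate.** Define the operator
$$(\mathcal Dz)_j=(q+q^{-1})z_j-z_{j+1}-z_{j-1},$$
which annihilates $q^{\pm j}$. Let $Q=\mathcal D\Gamma$ and $\chi_j=\sum_t\langle Ap_{t-j},w_t\rangle$. We have
$$U_j-U_{j+1}=\sum_tf(\Delta x_{t-j},\Delta y_t)=\eta q^{-j}\chi_j .$$
Thus (3) gives
$$Q_j=-(\mathcal DR)_j+Z_j+Z_{-j},\qquad Z_j=\eta(q\chi_j-\chi_{j-1}).$$

So $Q$ is even and finitely supported. Write $\hat z(\omega)=\sum_jz_je^{-\mathrm ij\omega}$, and let $\int$ denote the average over $[-\pi,\pi]$. The symbol of $\mathcal D$ is
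$$\kappa(\omega)=q+q^{-1}-2\cos\omega=q^{-1}|q-e^{-\mathrm i\omega}|^2\ge(2\omega/\pi)^2 .$$
Also $\hat R=\|\hat p\|^2+\|\hat w\|^2$ and $|\hat\chi|\le\hat R/2$. Consequently
$$|\hat Q+\kappa\hat R|\le\eta\sqrt{q\kappa}\,\hat R .$$
This has two consequences. First, $|Q_j|\lesssim R_0\lesssim\sum_{t<T}E_t$. Second, since $\eta\le1/(5W)$, we have $\hat Q\le-\kappa\hat R/2$ for $|\omega|\ge1/W$.

Fix a smooth even function $\varrho:\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Let $B$ be the sequence with $\hat B(\omega)=\varrho(W\omega)$ on $[-\pi,\pi]$. Then $B_j=W^{-1}\check\varrho(j/W)$, where the inverse Fourier transform $\check\varrho$ is a Schwartz function. By Parseval's identity,
$$Q_0-\sum_jB_jQ_j=\int(1-\hat B)\hat Q\le-\frac{\mathcal H}2,\qquad\text{where }\mathcal H=\int(1-\hat B)\kappa\hat R. \tag{6}$$

The quantity $\mathcal H$ controls the terminal energy. Let $s_t=q(p_t,w_t)-(p_{t-1},w_{t-1})$. Then $\|\hat s\|^2=q\kappa\hat R$ and $\|s_T\|^2=K_{T-1}$. Parseval's identity gives $\|s_T-(B*s)_T\|^2\le q\mathcal H$. Moreover,
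$$\|(B*s)_T\|\le\sqrt{3M}\sum_j|qB_j-B_{j-1}|\lesssim\sqrt M/W .$$
Hence $E_T\le6K_{T-1}\le24\mathcal H+CM/W^2$.

Next, $\Gamma_0=r$, and $\Gamma_1=-q^{-1}F_1-qG_1\le CE_0$ by (2). Using (4),
$$Q_0=(q+q^{-1})r-2\Gamma_1+(q-q^{-1})(f_T-f_0)\ge2r-CE_0-2\Theta .$$
Inserting these bounds into (6), we get
$$2r+\frac{E_T}{48}\le C(E_0+\Theta)+\frac{CM}{W^2}+\sum_jB_jQ_j. \tag{7}$$

**Step 4: low frequencies contribute little.** Let $J=1/(20|\theta|)\ge W$ and $B_j'=B_j\varrho(j/J)$. The decay of $\check\varrho$ gives $\sum_j|B_j-B'_j|\lesssim(W/J)^2$. Therefore
$$\Big|\sum_j(B_j-B_j')Q_j\Big|\lesssim W^2\theta^2\sum_{t<T}E_t .$$
With $D=\mathcal DB'$, summation by parts gives
$$\sum_jB'_jQ_j=\sum_jD_j\Gamma_j=\sum_j\Big[(q^{-j-1}D_{j+1}-q^{-j}D_j)F_j+(q^{j+1}D_{j+1}-q^jD_j)G_j\Big].$$
Only indices with $|j|\le2J+2\le1/(8|\theta|)$ occur, so (5) applies.

We can write $B'_j=W^{-1}\tilde\varrho(j/W)$ with $\tilde\varrho(s)=\check\varrho(s)\varrho(sW/J)$. Since $W\le J$, this function and its first three derivatives are $O((1+|s|)^{-4})$. The operator $\mathcal D$ is the negative second difference plus $O(W^{-2})$ times the identity. Also $q^{\pm1}-1=O(1/W)$, and $q^{\pm j}=O(1)$ on this range. So the coefficients of $F_j$ and $G_j$ are $O(W^{-4}(1+|j|/W)^{-4})$. By (5),
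$$\Big|\sum_jB'_jQ_j\Big|\lesssim\frac{r+\Theta+M}{W}.$$

**Step 5: conclusion.** Inequality (7) now becomes
$$2r+\frac{E_T}{48}\le C(E_0+\Theta)+\frac CW(r+M)+CW^2\theta^2\sum_{t<T}E_t .$$
Fix $W$ so that $C/W\le1/100$, and set $\eta=1/(5W)$ and $\theta_0=1/(20W)$. Let $\Xi$ be the right-hand side in the lemma. We have shown that $r+E_T/48\le C\Xi+M/100$.

The same bound, with the same $\Xi$ and $M$, holds for every shorter horizon, and trivially for horizon $0$. Maximizing over horizons gives $M\lesssim\Xi$. It follows that $r\lesssim\Xi$ as well. ∎

### Proof of Lemma 3

Number the times in the window $0,\dots,\ell$. By Lemma 1, $E_t\lesssim\delta$ and
$$f_t-f_0\le\varphi(x^t)-\varphi(x^0)+2\zeta_0\lesssim\ell\delta .$$
Lemma 2 with $\theta=-1/(4\ell)$ therefore gives
$$\sum_{t<\ell}r_t\lesssim\delta. \tag{8}$$

Define $V(z,y;a)=\|z\|^2/(2a)-f(z,y)/2$. Since $|f(z,y)|\le\|z\|$,
$$\frac{\|z\|^2}{4a}-\frac a4\le V(z,y;a)\le\frac{3\|z\|^2}{4a}+\frac a4. \tag{9}$$
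For $u\in\mathcal X$ and $v\in\mathcal Y$, equation (1) and the normal-cone inequalities give
$$\frac{\|x^t-u\|^2-\|x^{t+1}-u\|^2}{2a_t}\ge\frac{f_t+f(x^{t+1},y^t)}2-f(u,y^t)-\frac{\langle g_t,\Delta x_t\rangle}2,$$
$$\frac{\|y^t-v\|^2-\|y^{t+1}-v\|^2}{2b_t}\ge f(x^{t+1},v)-\frac{f(x^{t+1},y^t)+f_{t+1}}2-\frac{\langle h_t,\Delta y_t\rangle}2 .$$
Add them, and use $f(u,(y^t+y^{t+1})/2)\le\nu+\varphi(u)$. This yields
$$\begin{aligned}f(x^{t+1},v)-\nu-\varphi(u)\le{}&V(x^t-u,y^t;a_t)-V(x^{t+1}-u,y^{t+1};a_t)\\&+\frac{\|y^t-v\|^2-\|y^{t+1}-v\|^2}{2b_t}+\frac{r_t}2 .\end{aligned}\tag{10}$$

Let $\lambda_t=(33\ell/32-t)^{-1}$. Then $1/(2\ell)\le\lambda_t\le32/\ell\le1$ and $\lambda_{t+1}(1-\lambda_t)=\lambda_t$. Define a moving comparator by $u^0=u$ and $u^{t+1}=(1-\lambda_t)u^t+\lambda_tx^{t+1}$. Put
$$m_t=\max_{v\in\mathcal Y}\Big[f(u^t,v)-\nu+\frac{\lambda_t\|y^t-v\|^2}{2b_t}\Big],\qquad\Lambda_t=m_t+\lambda_tV(x^t-u^t,y^t;a_t).$$
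Note that $\varphi(u^t)\le m_t\le\varphi(u^t)+2\lambda_t/b_t$.

Multiply (10), with $u=u^t$, by $\lambda_t$. Add $(1-\lambda_t)(f(u^t,v)-\nu)$ to both sides, and use $\varphi(u^t)\le m_t$. With $z=x^{t+1}-u^t$, we obtain for every $v$
$$f(u^{t+1},v)-\nu+\frac{\lambda_t\|y^{t+1}-v\|^2}{2b_t}+\lambda_tV(z,y^{t+1};a_t)\le\Lambda_t+\frac{2\lambda_t^2}{b_t}+\frac{\lambda_tr_t}2 .$$
Since $b_{t+1}\ge b_t$ and $\lambda_{t+1}-\lambda_t=\lambda_t\lambda_{t+1}$, the maximum over $v$ of the terms involving $v$ and $\nu$ is at least $m_{t+1}-2\lambda_t\lambda_{t+1}/b_t$.

Next, $x^{t+1}-u^{t+1}=(1-\lambda_t)z$. The bilinear terms cancel in the following difference:
$$\lambda_tV(z,y^{t+1};a_t)-\lambda_{t+1}V\big((1-\lambda_t)z,y^{t+1};a_{t+1}\big)=\frac{\lambda_t\|z\|^2}{2a_t}\Big(1-(1-\lambda_t)e^{1/(4\ell)}\Big)\ge\frac{\lambda_t^2\|z\|^2}{8a_t}.$$
The last step uses $(1-\lambda_t)e^{1/(4\ell)}\le e^{-\lambda_t/2}\le1-\lambda_t/4$. Since $u^{t+1}-u^t=\lambda_tz$ and $a_t\le a_0$,
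$$\Lambda_{t+1}+\frac{\|u^{t+1}-u^t\|^2}{8a_0}\le\Lambda_t+\frac{4\lambda_t\lambda_{t+1}}{b_t}+\frac{\lambda_tr_t}2 .$$
Sum over $t$, and use (8), Cauchy–Schwarz and $\tau=\ell a_0$:
$$\Lambda_\ell+\frac{\|u^\ell-u\|^2}{8\tau}\le\Lambda_0+\frac{C\delta}\ell .$$
Finally, (9) gives
$$\Lambda_0\le\varphi(u)+\frac{\|x-u\|^2}\tau+\frac{C\delta}\ell,\qquad\Lambda_\ell\ge\varphi(u^\ell)+\frac{8\|x'-u^\ell\|^2}\tau-\frac{C\delta}\ell .$$
Take $u'=u^\ell$. ∎

### Proof of Lemma 4

Number the windows of the squeeze $k=0,\dots,P-1$, where $P=\mu I$. Let $x_k$ be the starting point of window $k$, and let $\tau_k$ be its parameter from Lemma 3. Set $x_P=x^N$ and $\tau_P=\eta\ell_{I-1}\bar\delta_I$. Then
$$\tau_k/3\le\tau_{k+1}\le e^{-1/4}\tau_k .$$
In window $k$, the ratio $\delta/\ell$ is at most $e^{-k/4}2^{k/\mu}/\ell_0$. Since $\mu\ge8$, this is at most $\varepsilon_k:=e^{-k/8}/\ell_0$.

Consider the Moreau envelopes
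$$\Phi_k(x)=\min_{u\in\mathcal X}\big[\varphi(u)+2\|x-u\|^2/\tau_k\big].$$
They are convex and satisfy $0\le\Phi_k\le\Phi_P\le\varphi$ on $\mathcal X$. Let $\bar u_k$ be the minimizer at $x_k$, and put
$$\alpha_k=\|x_k-\bar u_k\|^2/\tau_k,\qquad\alpha_k'=\|x_{k+1}-x_k\|^2/\tau_k .$$
The gradient of $\Phi_k$ at $x_k$ has norm $\sigma_k=4\sqrt{\alpha_k/\tau_k}$.

Apply Lemma 3 with $u=\bar u_k$, and use $8/\tau_k\ge2/\tau_{k+1}+2/\tau_k$:
$$\Phi_{k+1}(x_{k+1})+\frac{2\|x_{k+1}-u'\|^2}{\tau_k}+\frac{\|u'-\bar u_k\|^2}{8\tau_k}+\alpha_k\le\Phi_k(x_k)+C\varepsilon_k .$$
By the triangle inequality, the last three terms on the left sum to at least $(\alpha_k+\alpha_k')/25$. Let $Y_k=\sum_{j=k}^{P-1}(\alpha_j+\alpha_j')$. Summing over windows gives
$$\Phi_P(x_P)+Y_k/25\le\Phi_k(x_k)+C\varepsilon_k. \tag{11}$$

Since the $\tau_j$ decrease geometrically, Cauchy–Schwarz gives $\|x_P-x_k\|\lesssim\sqrt{\tau_kY_k}$. By convexity,
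$$\Phi_k(x_k)-\Phi_P(x_P)\le\Phi_k(x_k)-\Phi_k(x_P)\le\sigma_k\|x_P-x_k\|\lesssim\sqrt{\alpha_kY_k}.$$
Together with (11), this yields $Y_k\le C_1(\alpha_k+\varepsilon_k)$ for an absolute $C_1\ge1$. Since $\alpha_k\le Y_k-Y_{k+1}$, we get
$$Y_{k+1}\le(1-1/C_1)Y_k+\varepsilon_k .$$
Also $\Phi_0(x_0)\le8/\tau_0$, so $Y_0\lesssim1/\ell_0$ by (11). Hence $Y_k\lesssim e^{-c_1k}/\ell_0$ for some absolute $c_1\in(0,1/8]$.

Now take $k=\mu i$, so that $\tau_k=\eta\ell_i\bar\delta_i$ and $Y_k,\varepsilon_k\lesssim\beta_i$. For $x\in\mathcal X$, convexity and (11) give
$$\varphi(x)\ge\Phi_k(x_k)-\sigma_k\|x-x_k\|\ge\Phi_P(x_P)-C\beta_i-\sigma_k\|x-x^N\| .$$
Here $\sigma_k^2\lesssim\beta_i/(\ell_i\bar\delta_i)$. Finally, $\varphi$ is $1$-Lipschitz, so $\Phi_P(x_P)\ge\varphi(x^N)-\tau_P/8$, and $\tau_P\le\ell_i\bar\delta_I$. ∎

### Proof of Theorem 1

Until $\mu$ is chosen, constants do not depend on $\mu$ or $\ell_*$. Let $M_i$ be the maximum of $E_t$ over block $i$ of the release, endpoints included. Put $S_I=\bar\delta_I$ and $S_i=S_{i+1}+M_i$.

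Suppose that block $i$ of the release starts at time $s$, and let $t$ lie in this block. The release has already passed through the blocks $k>i$, and these have $\ell_k\le\ell_i$. Lemma 1 gives
$$E_s\lesssim S_{i+1},\qquad f_s\le f_N+4\mu\ell_iS_{i+1},\qquad\zeta_t\lesssim\sqrt{\bar\delta_iS_i},$$
and
$$\|x^t-x^N\|\lesssim\sum_{k\ge i}\mu\ell_k\sqrt{\bar\delta_kM_k}\lesssim\mu\ell_i\sqrt{\bar\delta_iS_i}.$$
Also $f_N-f_t\le\varphi(x^N)-\varphi(x^t)+2\zeta_t$. Lemma 4 therefore yields
$$\frac{f_s-f_t}{\ell_i}\lesssim\mu S_{i+1}+\frac{\beta_i}{\ell_i}+\mu\sqrt{\frac{\beta_iS_i}{\ell_i}}+\frac{\sqrt{\bar\delta_iS_i}}{\ell_i}.$$

Apply Lemma 2 to this block with $\theta=1/(4\ell_i)$. Its last term contributes $O(\mu M_i/\ell_i)$, which is at most $M_i/4$ once $\ell_*\ge C\mu$. Absorbing the square roots by Young's inequality, we obtain
$$S_i\lesssim\mu S_{i+1}+\frac{\mu^2\beta_i}{\ell_i}+\frac{\bar\delta_i}{\ell_i^2}.$$
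Since $\ell_i\ge2^{-i}\ell_0$ and $c_1\le1/4$, there is an absolute $C_2$ with
$$S_i\le C_2\mu S_{i+1}+C_2\mu^2\,4^ie^{-c_1\mu i}/\ell_0^2 .$$
Choose $\mu$ so large that $C_2\mu e^{-c_1\mu}\le1/8$, and then choose $\ell_*$. Unrolling the recursion gives
$$S_0\le\frac{2C_2\mu^2}{\ell_0^2}+(C_2\mu)^Ie^{-\mu I/4}\lesssim\ell_0^{-2}+8^{-I}.$$
As $\delta_{2N}=1$, Lemma 1(a) gives $\mathrm{Gap}(x^{2N},y^{2N})\lesssim\sqrt{S_0}$. This proves the first statement.

For the second, we may assume $T\ge6\mu\ell_*$, because the gap is always at most $2$. Let $2^J$ be the largest power of two not exceeding $T/(6\mu)$. Take window lengths $2^J,2^{J-1},\dots,\ell_*$. Then $2N\le T$, $\ell_0\gtrsim T$ and $2^{-I}\lesssim1/T$. Run $T-2N$ steps with $\delta=1$, followed by the cycle. The largest stepsize is $\eta e^{\mu I/4}=T^{O(1)}$. ∎

### Proof of Proposition 1

Here $\mathrm{Gap}(x,y)=|x|+|y|$. Suppose that its supremum over initial points tends to zero. Then there is a time $t_0$ after which all iterates are interior, so no projection is active after $t_0$.

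For initial points in a small enough disc around the origin, no projection is active up to time $t_0$ either. On this disc, the map to any time $t$ is a product of shears and preserves area. Its image therefore cannot shrink to the origin, a contradiction. ∎

## Appendix B: Omitted Proofs in Section 5

### Proof of Lemma 5

(a) Let $z=\nu-f_t$, and assume $z>0$. Let $y^*$ be the point of $\mathcal Y^*$ nearest to $y^t$. By Lemma 1(a) and sharpness,
$$z\le f(x^t,y^*)-f_t\le H\zeta_t\,\psi(y^t)\le H\zeta_t(z+2\xi_t).$$
If $H\zeta_t\le1/2$, this gives $z\le4H\xi_t\zeta_t$. Otherwise, $z\le2\zeta_t\le4H\zeta_t^2$. Both bounds are $O(HE_t)$, because $2\eta\xi_t\zeta_t\le E_t$ and $\zeta_t^2\le\delta_tE_t/\eta$ with $\delta_t\le1$.

(b) Let $C$ be the constant in Lemma 3. Choose $R\ge2$ with $R^2\ge C\eta$, and let $C_0\ge8R/\eta$. We show that $\operatorname{dist}(x,\mathcal X^*)\le R\delta$ is preserved across every window with $\ell\ge C_0H$. It holds initially because $R\ge2$.

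Apply Lemma 3 with $u$ the point of $\mathcal X^*$ nearest to $x$. The right-hand side is at most $2R^2\delta^2/\tau$. Hence
$$\|x'-u'\|\le\frac{R\delta}2,\qquad\operatorname{dist}(u',\mathcal X^*)\le H\varphi(u')\le\frac{2R^2H\delta}{\eta\ell}\le\frac{R\delta}4 .$$
So $\operatorname{dist}(x',\mathcal X^*)\le3R\delta/4\le Re^{-1/4}\delta$. The claim follows because all blocks up to $i$ have window length at least $\ell_i$. ∎

### Proof of Theorem 2

Write $n=I_H$, and assume $n\ge1$, since otherwise the claim is trivial. Until they are chosen, constants do not depend on $\mu$, $\ell_*$ or $C_0$.

At the end of block $n-1$ of the squeeze, Lemma 5(b) gives $\varphi(x^t)\le R\bar\delta_n$. Let $s_0$ be the start of block $n-1$ of the release. Between these two times, $x$ moves by at most $\sum_ta_t\lesssim\ell_{n-1}\bar\delta_n$, because the sums over windows decrease geometrically toward the turning point. Thus
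$$E_{s_0}\lesssim\bar\delta_n,\qquad f_{s_0}-\nu\lesssim\ell_{n-1}\bar\delta_n .$$

Define $M_i$ as before, but now set $S_n=\bar\delta_n$ and $S_i=S_{i+1}+M_i$ for $i<n$. Let $s$ be the start of block $i<n$ of the release, and let $t$ lie in that block. Lemma 1(b) gives $f_s-\nu\lesssim\mu\ell_iS_{i+1}$, and Lemma 5(a) gives $\nu-f_t\lesssim HM_i$. Lemma 2 then yields
$$M_i\lesssim\mu S_{i+1}+\frac{H+\mu}{\ell_i}M_i .$$
If $C_0$ and $\ell_*/\mu$ are large enough, the last term can be absorbed. So $S_i\le C_2\mu S_{i+1}$, where we enlarge $C_2$ in the proof of Theorem 1 if necessary before fixing $\mu$. Therefore
$$S_0\le(C_2\mu e^{-\mu/4})^n\le8^{-n},\qquad\mathrm{Gap}(x^{2N},y^{2N})\lesssim2^{-n}.$$

For the last statement, let $\ell$ be the common window length and take $I=\lfloor T/(2\mu\ell)\rfloor$. Spend the leftover steps at the start with $\delta=1$. ∎

### Proof of Corollary 1

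Assume $T\ge6\mu\ell_*$, and take $J$ as in the proof of Theorem 1. Write $\ell_*=2^{j_*}$. For each $j=J,J-1,\dots,j_*$, include $1+\lfloor2^{J-j}/j^2\rfloor$ blocks with window length $2^j$.

This defines a cycle with $\sum_i\ell_i\le3\cdot2^J$, so $2N\le T$. Precede it by $T-2N$ steps with $\delta=1$. Since $\ell_0=2^J$ and $I\ge J-j_*+1$, Theorem 1 gives the bound $C/T$.

Now let the game be $H$-sharp, and let $j$ be the smallest integer with $j\ge j_*$ and $2^j\ge C_0H$. Then $2^j\lesssim H$. If $j>J$, then $T\lesssim H$ and the second bound is trivial. Otherwise,
$$I_H\ge\frac{2^{J-j}}{j^2}\gtrsim\frac{T}{H\log^2(2H)},$$
and Theorem 2 gives the second bound. ∎
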